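\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\X}{\mathcal X_\Gamma}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\tp}{^{\mathsf t}}

\title[Sharp non-crossing rules for the curl operator]{Sharp non-crossing rules for the curl operator on smoothly bounded domains}
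\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greilhuber and Kepplinger proved that the curl operator with a real Lagrangian boundary condition has simple nonzero eigenvalues on a generic smoothly bounded domain in $\R^3$. We remove the reality assumption and determine the exact codimension of every multiplicity. An eigenvalue of multiplicity $m$ first appears stably in families of domains with
\[
m^2-1-\binom{\max(m-\rho,0)}{2}
\]
parameters, where $2\rho$ is the rank of the cup product on the Lagrangian. This number interpolates between the von Neumann--Wigner counts for real symmetric and Hermitian matrices, and in general equals neither. We also show that the nonzero eigenvalues of a generic domain are algebraically independent. All results hold even if only an arbitrarily small piece of the boundary is allowed to move.
\end{abstract}

\maketitle

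\section{Introduction}

We study multiple eigenvalues of the problem
\begin{align}\label{eq:beltrami}
\curl u=\lambda u\ \text{ in } D,\qquad u\cdot\nu=0\ \text{ on }\partial D.
\end{align}
Here $D\subseteq\R^3$ is a smoothly bounded domain, that is, a bounded connected open set with $C^\infty$ boundary, and $\nu$ is its outward unit normal. Solutions of \eqref{eq:beltrami} occur as steady flows of ideal fluids and as force-free magnetic fields. The problem becomes self-adjoint once finitely many circulations of $u$ along $\partial D$ are constrained (\cite{YG}, \cite{HKT}).

By the non-crossing rule of von Neumann and Wigner \cite{vNW}, an $m$-fold eigenvalue has codimension $\frac{m(m+1)}2-1$ among real symmetric matrices and $m^2-1$ among Hermitian ones. Arnold \cite{Arnold} proposed that such counts persist for natural families of differential operators. For the curl operator on a closed three-manifold, simplicity is known for generic metrics \cite{EP} and along generic paths of metrics \cite{Kep}. On a Euclidean domain only the boundary can be varied. The one result we know in this setting is the generic simplicity theorem of Greilhuber and Kepplinger \cite{GK}, which covers real boundary conditions and does not treat families of domains.

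\subsection{The setup}
We follow \cite{GK}. Let $L^2_\partial(D)$ be the space of square integrable, divergence free fields tangent to $\partial D$. If $u$ and $\curl u$ belong to it, then the tangential part of $u$ is a closed $1$-form on $\partial D$, whose cohomology class we denote by $[u]$. The space $\HH=H^1_{dR}(\partial D,\R)$ has dimension $2\ell$, where $\ell$ is the total genus of $\partial D$. It carries the symplectic form $\omega(a,b)=\int_{\partial D}a\wedge b$, which we extend \emph{bilinearly} to the complexification $\HH_\C$.

A \emph{Lagrangian} is an $\ell$-dimensional subspace $L\subseteq\HH_\C$ with $\omega(a,\bar b)=0$ for all $a,b\in L$. It is \emph{real} if $L=\bar L$. The operator $\curl_L$, acting on complex fields with domain
\[
\{u\in L^2_\partial(D):\ \curl u\in L^2_\partial(D),\ [u]\in L\},
\]
is self-adjoint with compact resolvent, and all self-adjoint realizations of $\curl$ in $L^2_\partial(D)$ arise in this way (\cite{HKT}, \cite[Section 2.2]{GK}). We measure how far $L$ is from being real by
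\[
\rho=\rho(L)=\tfrac12\big(\ell-\dim(L\cap\bar L)\big).
\]
The radical of the alternating form $\omega|_L$ is $L\cap\bar L$. Hence $2\rho$ is the rank of this form, and $\rho$ is an integer. All values $0\le\rho\le\ell/2$ occur, and $\rho=0$ exactly when $L$ is real.

Fix a smoothly bounded domain $D_0$, a Lagrangian $L$ for $D_0$, and a nonempty open subset $\Gamma\subseteq\partial D_0$. Let $\X$ be the space of smooth embeddings $\Phi:\bar D_0\to\R^3$ which equal the identity on $\partial D_0\setminus\Gamma$, with the $C^\infty$ topology. For $\Gamma=\partial D_0$ this is the space of all embeddings. Write $D_\Phi=\Phi(D_0)$, and let $\curl_\Phi$ be the curl operator on $D_\Phi$ with the Lagrangian $(\Phi^{-1})^*L$.

By Hodge theory, $\ker\curl_\Phi$ is isomorphic to the preimage of $L$ in $H^1_{dR}(D_0,\C)$. No deformation changes its dimension, so all statements, including that of \cite{GK}, concern nonzero eigenvalues.

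\subsection{Statement of results}
In the following theorems, $D_0$, $L$ and $\Gamma$ are arbitrary.

\begin{theorem}\label{thm:simple}
For a comeagre set of $\Phi\in\X$, the nonzero eigenvalues of $\curl_\Phi$ are simple and algebraically independent over $\mathbb Q$.
\end{theorem}

Simplicity for real $L$ and $\Gamma=\partial D_0$ is \cite[Theorem 1.1]{GK}. Our main result gives the exact number of parameters needed to destroy simplicity. Put
\[
c_\rho(m)=m^2-1-\binom{\max(m-\rho,0)}2 .
\]
Throughout, $T$ is a compact smooth manifold, possibly with boundary. A \emph{family} is an element of the Baire space $C^\infty(T,\X)$.

\begin{theorem}\label{thm:main}
Let $m_1,\dots,m_q$ be positive integers and $c=c_\rho(m_1)+\dots+c_\rho(m_q)$.
\begin{enumerate}[label=(\alph*)]
\item If $\dim T<c$, then for a comeagre set of families $\phi$, no operator $\curl_{\phi(t)}$ has $q$ distinct nonzero eigenvalues of multiplicities at least $m_1,\dots,m_q$.
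\item If $\dim T\ge c$, there is a nonempty open set of families $\phi$ for which some $\curl_{\phi(t)}$ has $q$ distinct nonzero eigenvalues of multiplicities exactly $m_1,\dots,m_q$. These families can be chosen in any given component of $\X$.
\end{enumerate}
\end{theorem}

In particular, nonzero eigenvalues never cross along a generic path of domains. Double eigenvalues have codimension two if $L$ is real and three otherwise. For real $L$, which includes the zero-flux and Amp\`erian conditions, $c_0(m)=\frac{m(m+1)}2-1$. If $\rho\ge1$ and $m\ge\rho+2$, then $c_\rho(m)$ lies strictly between the two classical counts. For instance, with a non-real boundary condition on a handlebody of genus two, triple eigenvalues have codimension $7$, while the classical counts are $5$ and $8$.

The reason is that a non-real boundary condition breaks the symmetry under complex conjugation only by a perturbation of finite rank, so that large eigenspaces must contain real fields. Say that an eigenvalue with eigenspace $E$ has \emph{type} $(j,s)$ if $\dim(E\cap\bar E)=j$ and $\dim E=j+s$. Put
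\[
d_\rho(j,s)=\tfrac12j(j+1)+2\rho j+s^2,
\]
and let $\mathcal C_q\subseteq\R^q$ be the set of tuples $\bl=(\lambda_1,\dots,\lambda_q)$ of distinct nonzero numbers.

\begin{theorem}\label{thm:strata}
The type $(j,s)$ of a nonzero eigenvalue always satisfies $s\le\rho$. Given types $(j_i,s_i)$, $1\le i\le q$, and a submanifold $Y\subseteq\mathcal C_q$, put $d=\sum_id_\rho(j_i,s_i)$. For a comeagre set of families $\phi$, the set
\[
\{(t,\bl)\in T\times Y:\ \lambda_i\text{ is an eigenvalue of }\curl_{\phi(t)}\text{ of type }(j_i,s_i)\text{ for all }i\}
\]
is a submanifold of codimension $d$ away from $\partial T\times Y$, and is empty if $d>\dim T+\dim Y$.
\end{theorem}

The proof starts from the Hadamard rule of \cite[Theorem 4.1]{GK}, by which transversality can fail only if solutions of \eqref{eq:beltrami} satisfy a quadratic relation on $\Gamma$. We show that generic families of any dimension avoid all such relations. The plan of verifying Arnold's hypothesis outside a set of infinite codimension comes from \cite{GK23}, which treats the Laplace--Beltrami operator under changes of the metric. Here we differentiate a relation with respect to the domain and show that the resulting pseudodifferential operator has infinite rank, although its principal symbol may vanish.

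Excluding finite rank of a boundary operator is a technique of Henry \cite{Henry}. Singularities of boundary kernels were used by Chitour, Kateb and Long \cite{CKL} to prove generic non-resonance for the Stokes system; see \cite{PS} for the Dirichlet Laplacian. High frequency variations of the first zero-flux curl eigenfield appear in recent work of Peralta-Salas and Wan \cite{PW} on optimal domains. For Theorem~\ref{thm:main}(b) we use Colin de Verdi\`ere's principle \cite{CdV} that a transversal multiplicity survives singular perturbations.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} collects preliminary facts. Section~\ref{sec:reduction} reduces \eqref{eq:beltrami} locally to a real symmetric matrix, and Section~\ref{sec:variation} computes the variation of this matrix and of the boundary values of solutions. Quadratic relations are excluded in Section~\ref{sec:stable}. Theorems~\ref{thm:simple}, \ref{thm:main}(a) and \ref{thm:strata} are proved in Section~\ref{sec:noncrossing}, and Theorem~\ref{thm:main}(b) in Section~\ref{sec:sharp}.

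\section{Preliminary observations}\label{sec:prelim}

From now on fields are real unless we complexify explicitly, and $(\cdot,\cdot)$ is the $L^2$ product. We identify vector fields with $1$-forms, so that the tangential part $u_\parallel$ of $u$ is its pullback to $\partial D$.

\subsection{Solutions and their boundary classes}
Equip
\[
\Z=\{u\in L^2(D):\ \curl u\in L^2_\partial(D)\}
\]
with the graph norm. By the Helmholtz decomposition $L^2=L^2_\partial\oplus\nabla H^1$, this space is the sum of $\Z\cap L^2_\partial\subseteq H^1$ and $\nabla H^1$. Setting $[\nabla\varphi]=0$ gives a bounded map $[\,\cdot\,]:\Z\to\HH$. It is onto, since any smooth extension of a closed $1$-form on $\partial D$ lies in $\Z$. Both $\Z$ and this map are natural under pullback of $1$-forms by diffeomorphisms. We use three known facts; see \cite{HKT} and \cite[Section 2]{GK} for the first two, and \cite[Corollary 2.15]{ABDG} for the third.
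\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $(\curl u,v)-(u,\curl v)=\omega([u],[v])$ for $u,v\in\Z$.
\item\label{F2} For a Lagrangian subspace $L'\subseteq\HH$, the restriction of $\curl$ to $\{u\in\Z:[u]\in L'\}$ is $\curl_{L'}\oplus\,0$. It is self-adjoint in $L^2(D)$, and $\curl-\lambda$ is Fredholm of index zero on this domain for real $\lambda\ne0$.
\item\label{F3} If $n\ge1$, $u\in L^2$, $\Div u$ and $\curl u$ lie in $H^{n-1}$, and $u\cdot\nu\in H^{n-1/2}(\partial D)$, then $u\in H^n$.
\end{enumerate}

Let $I\subseteq\HH$ be an isotropic subspace and $I^\omega$ its symplectic orthogonal. Then $\HH_I=I^\omega/I$ is symplectic of dimension $2r$, where $r=\ell-\dim I$. On $\Z_I=\{u\in\Z:[u]\in I^\omega\}$ we have the reduced class $[u]_I\in\HH_I$. For real $\lambda\ne0$ put
\[
\N^I_\lambda(D)=\{u\in\Z_I:\curl u=\lambda u\},\qquad
\K^I_\lambda(D)=\{u\in\N^I_\lambda(D):[u]_I=0\}.
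\]
We omit $I$ when $I=0$. Thus $\N_\lambda(D)$ is the space of all real solutions of \eqref{eq:beltrami}. They are smooth up to the boundary by \ref{F3}.

\begin{lemma}\label{lem:lagrangian}
The space $\N^I_\lambda$ is finite-dimensional, and $[\N^I_\lambda]_I$ is a Lagrangian subspace of $\HH_I$. No nonzero element of $\N_\lambda$ vanishes on a nonempty open subset of $\partial D$.
\end{lemma}

\begin{proof}
Choose a Lagrangian $L'$ with $I\subseteq L'\subseteq I^\omega$. The domain in \ref{F2} has codimension $r$ in $\Z_I$, so $\curl-\lambda:\Z_I\to L^2$ is Fredholm of index $r$. A field $v$ orthogonal to its range lies in $\ker(\curl_{L'}-\lambda)$. By \ref{F1}, an element of this kernel is orthogonal to the range if and only if $[v]\in I$. The cokernel is therefore $\K^I_\lambda$, and $\dim[\N^I_\lambda]_I=r$. This subspace is isotropic by \ref{F1}.

If $u\in\N_\lambda$ vanishes on $\partial D$ near $p$, its extension by zero solves $\curl u=\lambda u$ weakly in a ball around $p$. It then solves $\Delta u=-\lambda^2u$ and is analytic there. Hence $u$ vanishes near $p$, and so on the connected set $D$.
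\end{proof}

In particular, every $\lambda\neq0$ has multiplicity at least $\ell$ for some boundary condition. For $\ell\ge2$, the comeagre set in Theorem~\ref{thm:simple} must therefore depend on $L$.

\subsection{Transversality for families of domains}
The space $\X$ is open in $\id+\mathcal V_\Gamma$, where $\mathcal V_\Gamma$ is the separable Fr\'echet space of smooth fields on $\bar D_0$ that vanish on $\partial D_0\setminus\Gamma$. Let $Y$ be a finite-dimensional manifold. We call a map on an open set $\mathcal U\subseteq\X\times Y$ \emph{smooth} if it is locally the restriction of a smooth map on an open subset of $C^3(\bar D_0,\R^3)\times Y$. A smooth map $F:\mathcal U\to\R^d$ is a \emph{$\Phi$-submersion} if $\partial_\Phi F:\mathcal V_\Gamma\to\R^d$ is onto at every point. Note that surjectivity at one point implies surjectivity nearby.

\begin{lemma}\label{lem:sard}
If $F$ is a $\Phi$-submersion, then for a comeagre set of families $\phi$, zero is a regular value of $F_\phi(t,y)=F(\phi(t),y)$. In particular, $F_\phi$ has no zeros if $d>\dim T+\dim Y$.
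\end{lemma}

\begin{proof}
Suppose $(\phi_0(t_0),y_0)\in\mathcal U$. Choose a finite-dimensional subspace $V\subseteq\mathcal V_\Gamma$, an open neighborhood $\mathcal O$ of $\phi_0$ and a compact neighborhood $K$ of $(t_0,y_0)$ such that $\partial_\Phi F(\phi(t),y)|_V$ is defined and onto for all $\phi\in\mathcal O$ and $(t,y)\in K$. The $\phi\in\mathcal O$ for which $F_\phi$ has no critical zero in $K$ form an open set $\mathcal O'$. For any $\phi\in\mathcal O$, the map $(X,t,y)\mapsto F(\phi(t)+X,y)$ is submersive in $X\in V$ near $\{0\}\times K$. By Sard's theorem, $\phi+X\in\mathcal O'$ for almost all small $X$, so $\mathcal O\setminus\mathcal O'$ is nowhere dense. By second countability, countably many sets $\mathcal O\times\operatorname{int}K$ cover all triples $(\phi_0,t_0,y_0)$. It remains to discard the corresponding sets $\mathcal O\setminus\mathcal O'$.
\end{proof}

When working near a given $\Phi\in\X$, we write $D=D_\Phi$ and describe nearby embeddings as $\Psi\circ\Phi$, with $\Psi:\bar D\to\R^3$ close to the identity. We transport $\Gamma$, $L$ and $I$ without changing their names.

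\section{Reduction to a symmetric matrix}\label{sec:reduction}

On $1$-forms, the Hodge star of $\Psi^*g_{\R^3}$ is $\star\circ\varepsilon_\Psi$, where $\star$ is the Euclidean one and
\[
\varepsilon_\Psi=\det(D\Psi)\,(D\Psi\tp D\Psi)^{-1}.
\]
Pullback therefore identifies $\N^I_\lambda(\Psi(D))$, preserving boundary classes, with the space of solutions of
\begin{align}\label{eq:pulled}
\curl u=\lambda\varepsilon_\Psi u,\qquad u\in\Z_I.
\end{align}

Fix $\lambda_0\ne0$ and abbreviate $\N=\N^I_{\lambda_0}(D)$, $\K=\K^I_{\lambda_0}(D)$ and $k=\dim\K$. Choose a basis $u_1,\dots,u_{k+r}$ of $\N$ whose first $k$ elements span $\K$, and a Lagrangian complement $\Lambda'$ of $\Lambda=[\N]_I$. These choices give coordinates $(x,y)\in\R^r\times\R^r$ on $\HH_I=\Lambda\oplus\Lambda'$ in which $[u_{k+a}]_I=(e_a,0)$ and
\[
\omega\big((x,y),(x',y')\big)=x\cdot y'-y\cdot x'.
\]

\begin{lemma}\label{lem:reduction}
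For $(\Psi,\lambda)$ near $(\id,\lambda_0)$ there are linearly independent fields $\tilde u_1,\dots,\tilde u_{k+r}$ in $\Z_I\cap H^2(D)$ and a real symmetric matrix
\[
S=\begin{pmatrix}A&C\\ C\tp&M\end{pmatrix}\quad\text{on }\R^k\oplus\R^r,
\]
all depending smoothly on $(\Psi,\lambda)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item At $(\id,\lambda_0)$ we have $\tilde u_a=u_a$ and $S=0$.
\item The solutions of \eqref{eq:pulled} are the fields $\tilde u_z=\sum_az_a\tilde u_a$ with $z=(z',x)\in\R^k\oplus\R^r$ and $Az'+Cx=0$. For these, $[\tilde u_z]_I=(x,\,C\tp z'+Mx)$.
\item We always have $\curl\tilde u_a-\lambda\varepsilon_\Psi\tilde u_a\in\K$. For smooth $X$, the map $t\mapsto\tilde u_a(\id+tX,\lambda_0)$ is differentiable at $t=0$ in every $H^n(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $[v]_I=(x(v),y(v))$ and let $\mathcal Y=\{v\in\Z_I:x(v)=0,\ v\perp\K\}$, so that $\Z_I=\N\oplus\mathcal Y$. The equation $x(v)=0$ is a real Lagrangian boundary condition, for which the kernel of $\curl-\lambda_0$ is $\K$. By \ref{F2}, $\curl-\lambda_0:\mathcal Y\to\K^\perp$ is an isomorphism. If $\curl v-\lambda_0v=h$, then $\lambda_0\Div v=-\Div h$ and $\lambda_0v\cdot\nu=-h\cdot\nu$. By \ref{F3} and induction, the isomorphism restricts to an isomorphism
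\[
\{v\in\mathcal Y:\ v,\curl v\in H^n\}\to\K^\perp\cap H^n
\]
for each $n\ge0$. Let $\Pi$ be the orthogonal projection onto $\K^\perp$. Then $\Pi(\curl-\lambda\varepsilon_\Psi)$ is an isomorphism between the same spaces whenever $\lambda\varepsilon_\Psi$ is close to $\lambda_0$ in $C^n$. We define $\tilde u_a$ as the unique element of $u_a+\mathcal Y$ with $\Pi(\curl-\lambda\varepsilon_\Psi)\tilde u_a=0$. Since inversion is analytic, this gives smooth dependence (take $n=2$) and property (c).

By \ref{F1}, the bilinear form
\[
\mathfrak b(u,v)=(\curl u-\lambda\varepsilon_\Psi u,v)+y(u)\cdot x(v)
\]
on $\Z_I$ is symmetric. At $(\id,\lambda_0)$ its radical contains $\N$. Setting $S_{ab}=\mathfrak b(\tilde u_a,\tilde u_b)$ thus gives (a).

Put $w=\curl\tilde u_z-\lambda\varepsilon_\Psi\tilde u_z\in\K$. We have $\mathfrak b(\tilde u_z,v)=0$ for $v\in\mathcal Y$, so
\[
(Sz)_b=\mathfrak b(\tilde u_z,u_b)=(w,u_b)+y(\tilde u_z)\cdot x(u_b).
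\]
The first $k$ of these numbers vanish exactly when $w=0$, and then the last $r$ are the components of $y(\tilde u_z)$. Moreover $x(\tilde u_z)=x$. Every solution of \eqref{eq:pulled} is of the form $\tilde u_z$, by uniqueness for $n=0$. This proves (b).
\end{proof}

\section{Variational formulas}\label{sec:variation}

In this section a dot denotes the derivative at $t=0$ along $\Psi_t=\id+tX$.

\subsection{The Hadamard rule}
The following is the form which \cite[Theorem 4.1]{GK} takes for the matrix $S$.

\begin{lemma}\label{lem:hadamard}
For $u,v\in\N_{\lambda_0}(D)$ we have $(\dot\varepsilon u,v)=\int_{\partial D}(X\cdot\nu)\,u\cdot v\,d\sigma$. At $(\id,\lambda_0)$,
\[
\partial_\Psi S_{ab}\,X=-\lambda_0\int_{\partial D}(X\cdot\nu)\,u_a\cdot u_b\,d\sigma,\qquad
\partial_\lambda S_{ab}=-(u_a,u_b).
\]
\end{lemma}

\begin{proof}
Since $\dot\varepsilon=(\Div X)1-DX-DX\tp$, the function $\dot\varepsilon u\cdot v$ is the contraction of $DX$ with $\theta=(u\cdot v)1-u\otimes v-v\otimes u$. We have $\Div\theta=u\times\curl v+v\times\curl u=0$ and $\theta\nu=(u\cdot v)\nu$. Integration by parts gives the first claim. As the $u_a$ lie in the radical of $\mathfrak b$, only the variation of $\mathfrak b$ itself contributes to that of $S$. This gives the other two claims.
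\end{proof}

\subsection{The variation of boundary values}
For linear maps we write $\mathcal A\equiv\mathcal B$ if $\mathcal A-\mathcal B$ has finite-dimensional range. All pseudodifferential operators are classical. Recall that an elliptic one on $\partial D$ has a pseudodifferential inverse modulo operators of finite rank. We write $Jv=\nu\times v$ for tangent vectors $v$, and $e=\xi/|\xi|$ for nonzero covectors $\xi$ on $\partial D$.

\begin{lemma}\label{lem:P}
For each real $\lambda\ne0$ there is a pseudodifferential operator $P_\lambda$ on $\partial D$ of order zero such that $v_\parallel\equiv P_\lambda(v\cdot\nu)$ on the space of all $v\in C^\infty(\bar D)$ with $\curl v=\lambda v$. Its principal symbol is $ie$. The difference $P_\lambda-P_\mu$ has order $-1$ and principal symbol $-i(\lambda-\mu)|\xi|^{-1}Je$.
\end{lemma}

\begin{proof}
Let $\mathsf V_\lambda$ and $\mathsf K_\lambda$ be the single and double layer operators on $\partial D$ for the fundamental solution $\cos(\lambda|x|)/(4\pi|x|)$. Both are pseudodifferential of order $-1$, and $\mathsf V_\lambda$ has principal symbol $(2|\xi|)^{-1}$; see \cite[Chapter 7, \S11 and Chapter 9, \S7]{Taylor}. Changing $\lambda$ changes the fundamental solution by $|x|$ times a smooth function of $|x|^2$. Since $(x-y)\cdot\nu(y)=O(|x-y|^2)$ on $\partial D$, it changes both operators by operators of order $-3$.

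Each Cartesian component $h$ of $v$ solves $\Delta h=-\lambda^2h$, and Green's formula gives $\mathsf V_\lambda\partial_\nu h=(\frac12+\mathsf K_\lambda)h$. Thus $\partial_\nu v\equiv\mathsf N_\lambda v$ for a scalar operator $\mathsf N_\lambda$ with principal symbol $|\xi|$, and $\mathsf N_\lambda-\mathsf N_\mu$ has order $-1$.

Put $g=v\cdot\nu$ and let $\mathcal W=\nabla_{\partial D}\nu$ be the shape operator. The equation $\nu\times\curl v=\lambda\nu\times v$ reads $\nabla_{\partial D}g-\mathcal Wv_\parallel-(\partial_\nu v)_\parallel=\lambda Jv_\parallel$. Consequently,
\[
(\mathsf N_\lambda v_\parallel)_\parallel+\mathcal Wv_\parallel+\lambda Jv_\parallel\equiv\nabla_{\partial D}g-\big(\mathsf N_\lambda(g\nu)\big)_\parallel .
\]
Write this as $\mathsf E_\lambda v_\parallel\equiv\mathsf F_\lambda g$. The operator $\mathsf E_\lambda$ is elliptic with principal symbol $|\xi|$. The last term on the right has order zero in $g$, so $\mathsf F_\lambda$ has principal symbol $i\xi$. Modulo operators of order $-1$, we have $\mathsf E_\lambda-\mathsf E_\mu=(\lambda-\mu)J$ and $\mathsf F_\lambda=\mathsf F_\mu$. Hence $P_\lambda=\mathsf E_\lambda^{-1}\mathsf F_\lambda$, with the inverse taken modulo finite rank, has all the stated properties.
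\end{proof}

Define an operator on tangent fields by
\[
G_\lambda=P_\lambda\Div_{\partial D}-\lambda J .
\]
It has order one, and $G_\lambda-G_\mu$ has order zero. Using $Jv=(e\cdot v)Je-(Je\cdot v)e$, we find the principal symbols
\begin{align}\label{eq:symbols}
\sigma_1(G_\lambda)v=-|\xi|\,(e\cdot v)\,e,\qquad
\sigma_0(G_\lambda-G_\mu)v=(\lambda-\mu)(Je\cdot v)\,e .
\end{align}
Fix a linear map $f\mapsto X_f$ from $C^\infty(\partial D)$ to smooth fields on $\bar D$ with $X_f=f\nu$ on $\partial D$.

\begin{proposition}\label{prop:G}
Let $\dot u_a$ be the derivative of $\tilde u_a(\id+tX_f,\lambda_0)$. As linear functions of $f$,
\[
(\dot u_a)_\parallel\equiv G_{\lambda_0}(fu_a).
\]
\end{proposition}

\begin{proof}
Drop the index $a$ and write $X=X_f$. Put $u'=\dot u-\mathcal L_Xu$, where $\mathcal L_X$ is the Lie derivative of forms. The derivative of the Hodge star of $\Psi_t^*g_{\R^3}$ is $\mathcal L_X\star-\star\mathcal L_X$, and $\mathcal L_X$ commutes with the exterior derivative. Differentiating the relation in Lemma~\ref{lem:reduction}(c) therefore gives $\curl u'-\lambda_0u'\in\K$. So $\curl u'=\lambda_0u'$ for all $f$ in a subspace of finite codimension, to which we restrict.

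Since $X\cdot u=0$ on $\partial D$, Cartan's formula gives
\[
(\mathcal L_Xu)_\parallel=(\curl u\times X)_\parallel=-\lambda_0J(fu).
\]
Thus $u'_\parallel=\dot u_\parallel+\lambda_0J(fu)$. The form $\dot u_\parallel$ is closed because $\dot u\in\Z$. Taking the exterior derivative on $\partial D$, we obtain $\curl u'\cdot\nu=\lambda_0\Div_{\partial D}(fu)$, that is, $u'\cdot\nu=\Div_{\partial D}(fu)$. Now apply Lemma~\ref{lem:P} to $u'$.
\end{proof}

\section{Generic absence of quadratic relations}\label{sec:stable}

Let $(\Phi,\bl)\in\X\times\mathcal C_q$, and choose a basis $(u^i_a)_a$ of each space $\N_{\lambda_i}(D_\Phi)$. Adapting the terminology of \cite{CdV}, we call $(\Phi,\bl)$ \emph{stable} if the functions
\[
u^i_a\cdot u^i_b,\qquad 1\le i\le q,\quad a\le b,
\]
are linearly independent on $\Phi(\Gamma)$. This notion depends neither on the bases nor on $L$. The goal of this section is the following statement.

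\begin{proposition}\label{prop:stable}
For a comeagre set of families $\phi$, the pair $(\phi(t),\bl)$ is stable for all $t\in T$, all $q$ and all $\bl\in\mathcal C_q$.
\end{proposition}

We will use that a pseudodifferential operator $\mathcal T:C_c^\infty(\Gamma)\to C^\infty(\Gamma)$ of finite rank has a smooth kernel. Indeed, if $(h_i)$ is a basis of its range and $(\chi_i)$ are test functions dual to it, the kernel is $\sum_ih_i\otimes\mathcal T\tp\chi_i$. The same holds for operators with values in a vector bundle.

\begin{lemma}\label{lem:kernel}
Let $u_1,\dots,u_N$ be a basis of $\N_\lambda(D)$ and let $B\ne0$ be a real symmetric $N\times N$ matrix. Then
\[
\mathcal T:C_c^\infty(\Gamma)\to C^\infty(\Gamma),\qquad\mathcal Tf=\sum_{a,b}B_{ab}\,u_a\cdot G_\lambda(fu_b),
\]
has infinite rank.
\end{lemma}

\begin{proof}
On $\Gamma\times\Gamma$ consider the tensor given in local coordinates by
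\[
Q_{\alpha\beta}(x,y)=\sum_{a,b}B_{ab}\,u_{a,\alpha}(x)\,u_{b,\beta}(y),\qquad\alpha,\beta\in\{1,2\},
\]
where $u_{a,\alpha}$ are the components of the closed $1$-form $(u_a)_\parallel$.

\textbf{Step 1: $Q$ has finite order of vanishing at some point of the diagonal.} In a chart, let $V(x)\subseteq\R^N$ be spanned by the vectors $(u_{a,\alpha}(x))_{a=1}^N$ and all their partial derivatives. Take a point where $\dim V$ is maximal, and a basis of $V$ there consisting of such derivatives. It remains a basis nearby, and its derivatives lie in $V$. Hence $V$ is constant near this point. If $c\perp V$, then $\sum c_au_a$ vanishes on an open subset of $\partial D$, so $c=0$ by Lemma~\ref{lem:lagrangian}. Thus $V=\R^N$. The derivatives of $Q$ at $(x,x)$ are the values of $B$ on pairs of the vectors spanning $V(x)$, so they do not all vanish.

\textbf{Step 2: the leading term of $Q$ is a Hessian.} Let $n\ge0$ be the least order of vanishing of $Q$ at a point of the diagonal. Choose coordinates in which it is attained at $(0,0)$ and the metric is Euclidean at $0$. All derivatives of $Q$ of order less than $n$ vanish along the diagonal. Differentiating them along the diagonal shows that the Taylor polynomial of degree $n$ at $(0,0)$ is annihilated by $\partial_{x_\gamma}+\partial_{y_\gamma}$ for $\gamma=1,2$. It therefore has the form $h_{\alpha\beta}(y-x)$, with $h\ne0$ homogeneous of degree $n$.

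As the forms $(u_a)_\parallel$ are closed, $\partial_\gamma h_{\alpha\beta}$ is symmetric in $(\gamma,\alpha)$ and in $(\gamma,\beta)$, hence in all three indices. So $h$ is symmetric, by Euler's identity if $n\ge1$ and by the symmetry of $B$ if $n=0$. Applying the Poincar\'e lemma twice gives $h_{\alpha\beta}=\partial_\alpha\partial_\beta p$ for a homogeneous polynomial $p\ne0$ of degree $k=n+2$.

\textbf{Step 3: the kernel of $\mathcal T$ is not smooth.} In the plane, the inverse Fourier transform of $|\xi|^{-1}$ is $(2\pi|y|)^{-1}$, and kernels of operators of order zero are $O(|x-y|^{-2})$ off the diagonal. By \eqref{eq:symbols}, the kernel of $G_\lambda$ at $(0,y)$, $y\ne0$, is therefore $\frac1{2\pi}\partial_\alpha\partial_\beta|y|^{-1}+O(|y|^{-2})$. Hence the kernel of $\mathcal T$ at $(0,y)$ is
\[
\frac1{2\pi}\sum_{\alpha,\beta}\partial_\alpha\partial_\beta p(y)\,\partial_\alpha\partial_\beta|y|^{-1}+O(|y|^{k-4})=\frac{R(y)}{2\pi|y|^5}+O(|y|^{k-4}),
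\]
where $R=3k(k-1)p-|y|^2\Delta p$ is a homogeneous polynomial of degree $k$. On the unit circle,
\[
R=k(2k-3)\,p-\partial_\vartheta^2p .
\]
Since $k\ge2$, the operator on the right is positive definite, so $R(y_0)\ne0$ for some unit vector $y_0$. Along the line $y=ty_0$, the kernel is then asymptotic to a nonzero multiple of $\operatorname{sgn}(t)\,t^{k-5}$ as $t\to0$. By Taylor's theorem, no smooth function behaves in this way.
\end{proof}

To treat several eigenvalues at once, we enlarge the class of relations. Apply Lemma~\ref{lem:reduction} with $I=0$ at each $\lambda_i$, obtaining fields $\tilde u^i_a(\Psi,\mu_i)$. Let $W$ be the space of tuples $B=(B^1,\dots,B^q)$ of real symmetric matrices, with $B^i$ of size $\dim\N_{\lambda_i}(D)$. For $(\Psi,\bmu)$ near $(\id,\bl)$, define a symmetric $2$-tensor on $\Gamma$ by
\[
\tau_B(\Psi,\bmu)=\sum_{i,a,b}B^i_{ab}\,(\tilde u^i_a)_\parallel\otimes(\tilde u^i_b)_\parallel .
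\]
Let $\pi_1\tau_B$ be its trace and $\pi_2\tau_B$ its trace-free part with respect to the metric induced by $\Psi$. Since $H^2(D)\subseteq C^0(\bar D)$, these depend smoothly on $(\Psi,\bmu,B)$ in the supremum norm. For $\kappa\in\{1,2\}$ put
\[
\mathcal R_\kappa(\Phi,\bl)=\{B\in W:\pi_\kappa\tau_B(\id,\bl)=0\}.
\]
Stability means $\mathcal R_1=0$. By Lemma~\ref{lem:reduction}(b), $\N_{\mu_i}(\Psi(D))$ pulls back to a subspace of the span of the $\tilde u^i_a$. Therefore
\begin{align}\label{eq:semicont}
\dim\mathcal R_\kappa(\Psi\circ\Phi,\bmu)\le\dim\{B\in W:\pi_\kappa\tau_B(\Psi,\bmu)=0\}.
\end{align}
In particular, stability is an open condition.

\begin{lemma}\label{lem:rank}
If $(\Phi,\bl)$ is not stable, there are $\kappa\in\{1,2\}$ and $B\in\mathcal R_\kappa(\Phi,\bl)$ such that $f\mapsto\partial_\Psi(\pi_\kappa\tau_B)(\id,\bl)X_f$ has infinite rank on $C_c^\infty(\Gamma)$.
\end{lemma}

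\begin{proof}
Suppose that all these maps have finite rank. We write $\tau_B$ for $\tau_B(\id,\bl)$. The variation of the induced metric is $2f\mathcal W$. By Proposition~\ref{prop:G}, the map in question is thus, modulo finite rank,
\begin{align}\label{eq:derivative}
f\mapsto\pi_\kappa\sum_{i,a,b}B^i_{ab}\big(u^i_a\otimes G_{\lambda_i}(fu^i_b)+G_{\lambda_i}(fu^i_b)\otimes u^i_a\big)+f\,\Xi,
\end{align}
where $\Xi$ is smooth and vanishes if $\tau_B=0$. By assumption, \eqref{eq:derivative} is a smoothing operator whenever $B\in\mathcal R_\kappa$.

First we show that $\tau_B=0$ for every $B\in\mathcal R_\kappa$. By \eqref{eq:symbols}, the vanishing of the symbol of order one says that
\[
\pi_\kappa(\tau_Be\otimes e+e\otimes\tau_Be)=0
\]
for all unit vectors $e$. For $\kappa=1$ this is $\tau_B(e,e)=0$, so $\tau_B=0$. For $\kappa=2$, the tensor $\tau_B$ is a multiple of the metric, and the multiple is zero because $\pi_2(e\otimes e)\ne0$. Hence $\mathcal R_1=\mathcal R_2=\{B:\tau_B=0\}$. Call this space $\mathcal R$.

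Next we show that $\mathcal R$ is invariant under $B\mapsto\bl B=(\lambda_1B^1,\dots,\lambda_qB^q)$. For $B\in\mathcal R$, the operator $f\mapsto\sum B^i_{ab}u^i_a\cdot G_{\lambda_i}(fu^i_b)$ is smoothing. Write $G_{\lambda_i}=G_{\lambda_1}+(G_{\lambda_i}-G_{\lambda_1})$, and let $g_1+g_0+\cdots$ be the symbol of $G_{\lambda_1}$ in local coordinates and an orthonormal frame. By \eqref{eq:symbols}, the vanishing of the symbol of order zero reads
\[
\sum B^i_{ab}\,u^i_a\cdot g_0u^i_b-\sqrt{-1}\sum B^i_{ab}\,u^i_a\cdot(\partial_{\xi_\alpha}g_1)\,\partial_{x_\alpha}u^i_b+(\tau_{\bl B}-\lambda_1\tau_B)(e,Je)=0 .
\]
The first sum vanishes because $\tau_B=0$. The second is odd in $\xi$, since $g_1$ is even, and the last term is even in $\xi$. Hence $\tau_{\bl B}(e,Je)=0$ for all $e$. This means $\pi_2\tau_{\bl B}=0$, so $\bl B\in\mathcal R$.

The $\lambda_i$ are distinct and $\mathcal R\ne0$. By Lagrange interpolation, $\mathcal R$ contains an element with exactly one nonzero component. For this element and $\kappa=1$, the operator \eqref{eq:derivative} has infinite rank by Lemma~\ref{lem:kernel}, a contradiction.
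\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Fix $q$, $\kappa\in\{1,2\}$ and $h\ge1$. Let $\mathcal B$ be the set of pairs in $\X\times\mathcal C_q$ at which $\dim\mathcal R_\kappa=h$ and the conclusion of Lemma~\ref{lem:rank} holds with this $\kappa$, for some choice of the data in Lemma~\ref{lem:reduction}. These countably many sets cover the unstable pairs, so it suffices to avoid one of them.

Take $(\Phi,\bl)\in\mathcal B$, with $B_0\in\mathcal R_\kappa$ as in the lemma, and let $d>\dim T+q+\dim W$. Because the derivative has infinite rank, we can evaluate components of $\pi_\kappa\tau_B(\Psi,\bmu)$ at suitable points of $\Gamma$ to obtain a $\Phi$-submersion
\[
F:\mathcal U\times W'\to\R^d .
\]
Here $\mathcal U$ is a neighborhood of $(\Phi,\bl)$, and $W'$ is a neighborhood of $B_0$ in $W$.

We claim that, after shrinking $\mathcal U$, every point of $\mathcal B\cap\mathcal U$ is the projection of a zero of $F$. The linear map $B\mapsto\pi_\kappa\tau_B(\Psi,\bmu)$ is uniformly injective on a fixed complement of $\mathcal R_\kappa(\Phi,\bl)$. At points of $\mathcal B$ its kernel has dimension at least $h$, by \eqref{eq:semicont}. This kernel is therefore the graph of a linear map defined on all of $\mathcal R_\kappa(\Phi,\bl)$, which tends to zero as $(\Psi,\bmu)\to(\id,\bl)$. So the kernel meets $W'$, as claimed.

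By Lemma~\ref{lem:sard}, for a comeagre set of $\phi$ no pair $(\phi(t),\bmu)$ lies in $\mathcal B\cap\mathcal U$. Countably many such sets $\mathcal U$ cover $\mathcal B$.
\end{proof}

\section{The non-crossing rule}\label{sec:noncrossing}

We now bring in the boundary condition. Let $I=L\cap\HH$, so that $I_\C=L\cap\bar L$ and $r=2\rho$. Then $L\subseteq I^\omega_\C$, and $L/I_\C$ is a Lagrangian in $(\HH_I)_\C$ with no nonzero real element.

Fix $D=D_\Phi$ and $\lambda_0\ne0$. We can choose the complement $\Lambda'$ in Section~\ref{sec:reduction} so that $\Lambda'_\C$ is transversal to $L/I_\C$. To see this, take any symplectic coordinates with $\Lambda=\{y=0\}$ and consider the subspaces $\{x=ty\}$, $t\in\C$. For $t=i$ we have $\omega(a,\bar a)=2i|y|^2$ on this subspace, so it is transversal to $L/I_\C$. Transversality is the nonvanishing of a polynomial in $t$, so it also holds for some real $t$. This value of $t$ gives $\Lambda'$.

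With this choice, $L/I_\C=\{y=\Theta x\}$ for a Hermitian $r\times r$ matrix $\Theta$. Its entrywise imaginary part $\im\Theta$ is invertible, because a real vector in its kernel would give a real element of $L/I_\C$. By Lemma~\ref{lem:reduction}(b), the $\lambda$-eigenspace $E$ of $\curl_{\Psi\circ\Phi}$ is described by
\begin{align}\label{eq:model}
E\cong\ker\begin{pmatrix}A&C\\ C\tp&M-\Theta\end{pmatrix}\subseteq\C^k\oplus\C^r,\qquad E\cap\bar E\cong\{(z',x)\in E:x=0\}.
\end{align}
The second identification holds because $E\cap\bar E$ consists of the eigenfields with class in $I_\C$.

At the base point $S=0$, so the type of $\lambda_0$ is $(j,s)=(k,\dim\ker\Theta)$. As $\im\Theta$ is invertible, $\ker\Theta$ meets its conjugate trivially. Hence $2s\le r$, that is, $s\le\rho$.

If $(\Phi,\bl)$ is stable, we carry out this construction at each $\lambda_i$ and obtain matrices $S^1,\dots,S^q$. Since $\N^I_{\lambda_i}\subseteq\N_{\lambda_i}$, Lemma~\ref{lem:hadamard} shows that
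\begin{align}\label{eq:onto}
\partial_\Psi(S^1,\dots,S^q)\ \text{ is onto the space of $q$-tuples of real symmetric matrices.}
\end{align}
Indeed, a tuple orthogonal to the images of all $X_f$ with $f\in C_c^\infty(\Gamma)$ would give a linear relation on $\Gamma$ among the products in the definition of stability.

\begin{proposition}\label{prop:local}
Let $(\Phi,\bl)$ be stable, and let $\lambda_i$ be an eigenvalue of $\curl_\Phi$ of type $(j_i,s_i)$ for each $i$. Near $(\Phi,\bl)$, the set of pairs with the same types is the zero set of a $\Phi$-submersion $F$ to $\R^d$, where $d=\sum_id_\rho(j_i,s_i)$. Moreover, $\partial_{\bl}F$ is injective at $(\Phi,\bl)$.
\end{proposition}

\begin{proof}
Consider one index $i$ and omit it. By \eqref{eq:model}, the dimension of $E\cap\bar E$ remains equal to $j=k$ if and only if $A=0$ and $C=0$. In that case $s$ is preserved if and only if $\dim\ker(M-\Theta)=s$. For small $M$ this is equivalent to $\Sigma(M)=0$, where the Hermitian form $\Sigma(M)$ on $\ker\Theta$ is the Schur complement of the block of $M-\Theta$ on $(\ker\Theta)^\perp$.

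The derivative of $\Sigma$ at $0$ is $M\mapsto U^*MU$, where the columns of $U$ are a basis of $\ker\Theta$. The $2s$ columns of $(\re U,\im U)$ are linearly independent, because $\ker\Theta$ meets its conjugate trivially. So, as $M$ ranges over the real symmetric matrices,
\[
(\re U,\im U)\tp M(\re U,\im U)=\begin{pmatrix}M_1&M_2\\ M_2\tp&M_3\end{pmatrix}
\]
takes every real symmetric value. Thus $U^*MU=M_1+M_3+\sqrt{-1}\,(M_2-M_2\tp)$ takes every Hermitian value.

Let $F$ consist of the triples $(A,C,\Sigma(M))$ for all $i$. Each triple has $\frac12j(j+1)+2\rho j+s^2$ real components, and $F$ is a $\Phi$-submersion near the base point by \eqref{eq:onto}. The $i$-th triple depends on $\bl$ only through $\lambda_i$. Its $\lambda_i$-derivative is nonzero, since $\partial_\lambda S$ is negative definite and $j+s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
We have already shown that $s\le\rho$. By Proposition~\ref{prop:stable}, only stable pairs need to be considered. Cover the stable pairs of the given types by countably many neighborhoods as in Proposition~\ref{prop:local}, and apply Lemma~\ref{lem:sard} to the restriction of each $F$ to $\X\times Y$.
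\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $j\ge1$ and $s<\rho$, then
\[
d_\rho(j,s)-d_\rho(j-1,s+1)=j+2(\rho-s)-1>0 .
\]
Among the types with $j+s=m$ and $s\le\rho$, the number $d_\rho(j,s)$ is therefore smallest for
\begin{align}\label{eq:best}
s=\min(m,\rho),\qquad j=\max(m-\rho,0).
\end{align}
There it equals $m^2-\binom j2=c_\rho(m)+1$, which increases with $m$. Any types with $j_i+s_i\ge m_i$ thus have $d\ge c+q>\dim T+q$. Apply Theorem~\ref{thm:strata} with $Y=\mathcal C_q$ to these countably many choices of types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $T$ be a point. Simplicity follows from Theorem~\ref{thm:main}(a), since $c_\rho(2)\ge2$. If a nonzero rational polynomial vanishes at $\bl\in\mathcal C_q$, then it or one of its partial derivatives, say $p$, satisfies $p(\bl)=0$ and $\nabla p(\bl)\ne0$. So the algebraically dependent tuples lie on the countably many manifolds
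\[
Y_p=\{\bl\in\mathcal C_q:\ p(\bl)=0,\ \nabla p(\bl)\ne0\},\qquad p\in\mathbb Q[x_1,\dots,x_q],
\]
of dimension $q-1$. Any $q$ types of eigenvalues have $d\ge q$. By Theorem~\ref{thm:strata}, for a comeagre set of $\Phi$ no tuple of distinct nonzero eigenvalues lies on any $Y_p$.
\end{proof}

\section{Sharpness of the codimension}\label{sec:sharp}

It remains to show that all types with $s\le\rho$ occur at stable pairs. We first make the spaces $\N_{\lambda_i}$ large by attaching small balls to the domain. Then we reach the desired types within the model \eqref{eq:model}.

\subsection{The ball}
The solutions of \eqref{eq:beltrami} on the unit ball $\BB$ are classical, see \cite{CDGT}. Let $\mathsf j_n$ be the spherical Bessel function and $\mathcal H_n$ the space of real spherical harmonics of degree $n$.

\begin{lemma}\label{lem:ball}
Let $n$ be a positive integer congruent to $1$ modulo $3$, and let $\zeta>0$ be a zero of $\mathsf j_n$. Then $\dim\N_\zeta(\BB)=2n+1$. For any basis $(u_a)$ of this space, the products $u_a\cdot u_b$, $a\le b$, are linearly independent on $\partial\BB$.
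\end{lemma}

\begin{proof}
The map $u\mapsto x\cdot u$ sends $\N_\zeta(\BB)$ into the Dirichlet eigenspace of $-\Delta$ for $\zeta^2$. It is injective: if $x\cdot u=0$, then $u$ restricts to a closed and coclosed $1$-form on each sphere $|x|=\mathrm{const}$, and so vanishes. By Siegel's theorem, spherical Bessel functions of different orders have no common positive zero \cite[\S15.28]{Watson}. Hence $\dim\N_\zeta(\BB)\le2n+1$.

For $h\in\mathcal H_n$, put $\psi=\mathsf j_n(\zeta|x|)h(x/|x|)$ and $v=\curl(\psi x)$. Then $\curl\curl v=\zeta^2v$, so
\[
u=\curl v+\zeta v=\nabla(\psi+x\cdot\nabla\psi)+\zeta^2\psi x+\zeta\nabla\psi\times x
\]
solves $\curl u=\zeta u$. By Bessel's equation, its boundary value is $\zeta\,\mathsf j_n'(\zeta)\nabla_{S^2}h$, and $\mathsf j_n'(\zeta)\neq0$. These fields therefore make up $\N_\zeta(\BB)$. For $h,h'\in\mathcal H_n$ we have
\[
2\,\nabla_{S^2}h\cdot\nabla_{S^2}h'=\big(\Delta_{S^2}+2n(n+1)\big)(hh').
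\]

As in \cite{CdV}, multiplication is an isomorphism from $\operatorname{Sym}^2\mathcal H_n$ onto $\bigoplus_{i=0}^n\mathcal H_{2i}$. Indeed, the square of the $n$-th Legendre polynomial has a nonzero Legendre coefficient in each even degree up to $2n$ \cite[\S6.8]{AAR}. By rotation invariance the image contains this sum, and both spaces have dimension $(n+1)(2n+1)$. Finally, $\Delta_{S^2}+2n(n+1)$ is injective, because $2n(n+1)$ is congruent to $1$ modulo $3$ and no number $l(l+1)$ is.
\end{proof}

\begin{remark}
For $n=14$ we have $2n(n+1)=20\cdot21$, and the same computation shows that the products are dependent. So unstable pairs do exist.
\end{remark}

\subsection{Attaching balls}

\begin{proposition}\label{prop:large}
For all $q$ and $N$, every component of $\X$ contains an embedding $\Phi$ for which there is a stable pair $(\Phi,\bl)$, $\bl\in\mathcal C_q$, with $\dim\N_{\lambda_i}(D_\Phi)\ge N$ for all $i$.
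\end{proposition}

\begin{proof}
Fix $n$ and $\zeta$ as in Lemma~\ref{lem:ball} with $2n+1\ge N$. Take $\Phi_0$ in the given component and let $D=D_{\Phi_0}$. Near $q$ distinct points of $\Phi_0(\Gamma)$, place small balls $\BB_1,\dots,\BB_q$ centered on the outer normals, with closures disjoint from each other and from $\bar D$. Let $R_i$ be their radii, and put
\[
\lambda_i=\zeta/R_i,\qquad\Omega_0=D\cup\BB_1\cup\dots\cup\BB_q .
\]
Join each ball to $D$ by a tube of radius $\eta$ around the normal, and round off the corners from the outside. This gives smoothly bounded domains $\Omega_\eta\supseteq\Omega_0$ with $|\Omega_\eta\setminus\Omega_0|\to0$ as $\eta\to0$. Each $\Omega_\eta$ is obtained from $D$ by an isotopy which pushes out small discs in $\Phi_0(\Gamma)$. So $\Omega_\eta=D_{\Phi_\eta}$ for some $\Phi_\eta$ in the given component.

\textbf{Step 1: the limit $\eta\to0$.} We work in $L^2(U)$ for a large ball $U$. Extension by zero identifies $L^2_\partial(\Omega_\eta)$ with the fields that are divergence free in $\R^3$ and vanish almost everywhere outside $\Omega_\eta$. Let $\Pi_\eta$ be the orthogonal projection onto this space. For fixed $v$, every weak limit of $\Pi_\eta v$ as $\eta\to0$ lies in $L^2_\partial(\Omega_0)$, and $\Pi_0\Pi_\eta=\Pi_0$. Hence $\Pi_\eta\to\Pi_0$ weakly, and therefore strongly, as these are orthogonal projections.

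The Biot--Savart operator
\[
\BS\,v(x)=\frac1{4\pi}\int_U\frac{v(y)\times(x-y)}{|x-y|^3}\,dy
\]
is compact and self-adjoint on $L^2(U)$, and $\curl\BS\,v=v$ if $v$ is divergence free in $\R^3$ \cite{CDG}. It follows that $K_\eta=\Pi_\eta\BS\,\Pi_\eta$ converges to $K_0$ in norm.

If $v\in L^2_\partial(\Omega_0)$ vanishes on $\BB_i$, then $\BS\,v$ is curl free, and so a gradient, on $\BB_i$. The self-adjoint operator $K_0$ is thus block diagonal with respect to the components of $\Omega_0$. On the block of $\BB_i$, the kernel of $1-\lambda K_0$ is $\N_\lambda(\BB_i)$, because $L^2_\partial(\BB_i)$ contains no nonzero curl free field. Each block has countable spectrum, and the spectrum of the $i$-th ball scales with $R_i$. We may therefore assume the radii were chosen so that the $\lambda_i$ are distinct and
\[
\ker(1-\lambda_iK_0)=\N_{\lambda_i}(\BB_i)=:E_i .
\]

\textbf{Step 2: restoring the multiplicities.} Let $t=(t_1,\dots,t_q)$, where $t_i$ ranges over the symmetric bilinear forms on $E_i$. By Lemmas~\ref{lem:hadamard} and~\ref{lem:ball}, there are fields $X_t\in C_c^\infty(\R^3\setminus\bar D)$, linear in $t$, whose variations $\dot\varepsilon$ satisfy
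\[
-(\dot\varepsilon u,v)=t_i(u,v)\qquad\text{for all }u,v\in E_i\text{ and all }i.
\]
Let $T=\{|t|\le\delta\}$ with $\delta$ small, and choose $\eta>0$ with $\|K_\eta-K_0\|\le\delta^2$. The family $(\id+X_t)\circ\Phi_\eta$ lies in the given component of $\X$. By Proposition~\ref{prop:stable}, we can approximate it in this component by a family $\Psi_t\circ\Phi_\eta$ all of whose pairs are stable, with
\[
\sup_{\Omega_\eta}|D\Psi_t-1-DX_t|\le\delta^2\qquad\text{for all }t\in T.
\]
Consider the self-adjoint operators
\[
\mathcal A_i(t)=1+\Pi_\eta(\varepsilon_{\Psi_t}^{-1}-1)\Pi_\eta-\lambda_iK_\eta .
\]
They differ from the Fredholm operators $1-\lambda_iK_0$ by $O(\delta)$ in norm. Since $\Pi_\eta$ is the identity on $E_i$, the compression of $\mathcal A_i(t)$ to $E_i$ is $t_i+O(\delta^2)$. The constants do not depend on $\eta$. For small $\delta$, the block of $\mathcal A_i(t)$ on $E_i^\perp$ is thus invertible. Its Schur complement is a symmetric form on $E_i$, continuous in $t$, with
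\[
\Sigma_i(t)=t_i+O(\delta^2).
\]
The map $t\mapsto t-(\Sigma_1(t),\dots,\Sigma_q(t))$ then sends $T$ into itself. At a fixed point, which exists by Brouwer's theorem, all $\Sigma_i(t)$ vanish. There $\dim\ker\mathcal A_i(t)=2n+1$ for every $i$.

If $\mathcal A_i(t)v=0$, then $v\in L^2_\partial(\Omega_\eta)$, and $\varepsilon_{\Psi_t}^{-1}v-\lambda_i\BS\,v$ is a gradient on $\Omega_\eta$. The field $u=\varepsilon_{\Psi_t}^{-1}v$ therefore satisfies $\curl u=\lambda_iv=\lambda_i\varepsilon_{\Psi_t}u$, which is \eqref{eq:pulled} with $I=0$. So $\Phi=\Psi_t\circ\Phi_\eta$ has the required properties.
\end{proof}

\subsection{Realizing every type}

\begin{proposition}\label{prop:types}
Let $(j_i,s_i)$, $1\le i\le q$, be pairs of nonnegative integers with $s_i\le\rho$ and $j_i+s_i\ge1$. Every component of $\X$ contains an embedding $\Phi$ with a stable pair $(\Phi,\bl)$ such that each $\lambda_i$ is an eigenvalue of $\curl_\Phi$ of type $(j_i,s_i)$.
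\end{proposition}

\begin{proof}
Start from the pair given by Proposition~\ref{prop:large} with $N=\ell+2\rho+\max_ij_i$, and use the model \eqref{eq:model} at each $\lambda_i$. By \eqref{eq:onto}, small deformations of the domain realize all sufficiently small tuples $(S^1,\dots,S^q)$, with $\bl$ fixed. Such deformations preserve stability. It thus suffices to find, for one index $i$ at a time, arbitrarily small matrices $S$ which give the type $(j,s)=(j_i,s_i)$.

First we construct a real symmetric $M_*$ with $\dim\ker(M_*-\Theta)=s$. After a real congruence, $\im\Theta$ is a direct sum of $\rho$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. In this basis, take $M_*=\re\Theta+\diag(1_{2s},0)$. Each of the first $s$ blocks of $M_*-\Theta$ then has a one-dimensional kernel, and the other blocks are invertible.

By Lemma~\ref{lem:lagrangian}, $k=\dim\K^I_{\lambda_i}\ge\dim\K_{\lambda_i}\ge N-\ell\ge j+r$. Split $\R^k=\R^j\oplus\R^r\oplus\R^{k-j-r}$, and for small $\delta>0$ put
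\[
A=\diag\big(0,\,-\delta^2(M_*-\delta1_r)^{-1},\,\delta1_{k-j-r}\big),\qquad C\tp=(0,\ \delta1_r,\ 0),\qquad M=\delta1_r .
\]
Then $S=O(\delta)$, since $M_*$ is symmetric. A vector $(z_1,z_2,z_3,x)$ lies in the kernel in \eqref{eq:model} if and only if
\[
z_3=0,\qquad z_2=\delta^{-1}(M_*-\delta1_r)x,\qquad(M_*-\Theta)x=0 .
\]
The kernel has dimension $j+s$, and its subspace $\{x=0\}$ has dimension $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Proposition~\ref{prop:types} to the types \eqref{eq:best} belonging to $m_1,\dots,m_q$. Let $F$ be the map of Proposition~\ref{prop:local} at the resulting pair $(\Phi,\bl)$. It takes values in $\R^{c+q}$. Since $\partial_\Phi F$ is onto and $\partial_{\bl}F$ is injective, there is a subspace $V\subseteq\mathcal V_\Gamma$ of dimension $c$ such that the derivative of $F$ is an isomorphism on $V\oplus\R^q$.

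As $\dim T\ge c$, there is a smooth map $\chi:T\to V$ with small image which vanishes and is a submersion at some interior point $t_0$. For the family $\phi=\Phi+\chi$, the map $F_\phi$ has a regular zero at $(t_0,\bl)$. By the inverse function theorem, $F_{\phi'}$ has a zero for every family $\phi'$ close to $\phi$. At this zero, the $q$ eigenvalues have multiplicities $m_1,\dots,m_q$.
\end{proof}

\end{document}
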